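\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\vx{{\mathbf x}}
\def\vy{{\mathbf y}}
\def\vr{{\mathbf r}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Simultaneous approximation to powers of a $p$-adic number]
{On simultaneous rational approximation to the powers of a $p$-adic number:
a short proof of the dimension bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $p$, and let $\lambda_n(\xi)$ be the exponent of simultaneous
rational approximation to the first $n$ powers of a $p$-adic number $\xi$.
Badziahin, Bugeaud and Schleischitz bounded from above and below the Hausdorff
dimension of the set on which $\lambda_n\ge\lambda$. We give a short,
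self-contained proof of their theorem. It includes an elementary proof of the
deepest result used in the original argument, the theorem of Bernik and
Morotskaya on Mahler's exponent $w_n$.
\end{abstract}

\maketitle

\section{Introduction}

A prime number $p$ is fixed in all that follows. The exponent below measures
how well the first $n$ powers of a $p$-adic number can be approximated by
fractions with a common denominator.

\begin{definition}\label{Def:lambda}
For $n\ge1$ and $\xi$ in $\Q_p$, the exponent $\lambda_n(\xi)$ is the least
upper bound of those $\lambda$ for which the system
$$
\max_{0\le j\le n}|x_j|\le Q,\qquad
0<\max_{1\le j\le n}|x_0\xi^j-x_j|_p\le Q^{-1-\lambda}
$$
is solvable in integers for an unbounded set of values of $Q$.
\end{definition}

The set of values of $\lambda_n$ at transcendental numbers is called its
spectrum. Budarina, Bugeaud, Dickinson and O'Donnell \cite{BBDO} began its
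study, and found the Hausdorff dimension of the level sets for $\lambda>n-1$.
Badziahin, Bugeaud and Schleischitz \cite{BBS} obtained dimension bounds in a
much wider range, by carrying over to $\Q_p$ results of Schleischitz
\cite{Schl16} and of Badziahin and Bugeaud \cite{BaBu20} on real numbers.
Our purpose is to give a simpler proof of the main theorem of \cite{BBS}.
We use only Gauss's lemma, Hensel's lemma, resultants, the Mahler measure and
basic geometry of numbers.

We write $\dim$ for Hausdorff dimension, $\mathcal H^s$ for Hausdorff measure,
and $\mu$ for the Haar probability measure on $\Z_p$. The measure of a ball in
$\Z_p$ equals its diameter. The maximum norm of a vector $\vx$ is $\|\vx\|$.
Polynomials are identified with their vectors of coefficients, and
$H(P)=\|P\|$ is the height of $P$. The Mahler measure of
$P=c\prod(X-\alpha)$ is $M(P)=|c|\prod\max\{1,|\alpha|\}$. It is
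multiplicative and satisfies
\begin{equation}\label{Mahler}
2^{-\deg P}H(P)\le M(P)\le\|P\|_2 .
\end{equation}
An integer polynomial is called irreducible if it is nonconstant, primitive
and irreducible over $\Q$. Unless we say otherwise, the constants implied by
$\ll$ and $\asymp$ depend only on $p$ and on the degrees involved.

\section{Main results}

For large $\lambda$ the dimension is known exactly
\cite[Theorems 2.1 and 2.2]{BBS}.

\begin{theorem}\label{Th:exact}
Suppose that $n\ge3$ and $\lambda\ge(n+4)/(3n)$, or that $n=2$ and
$\lambda>1$. Then
$$
\dim\{\xi\in\Q_p:\lambda_n(\xi)\ge\lambda\}
=\dim\{\xi\in\Q_p:\lambda_n(\xi)=\lambda\}=\frac{2}{n(1+\lambda)}.
$$
The spectrum of $\lambda_n$ contains all these $\lambda$, as well as $+\infty$.
\end{theorem}

This rests on the following general estimates, which form the main theorem of
that paper \cite[Theorem 2.4]{BBS}.

\begin{theorem}\label{Th:main}
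For integers $1\le k\le n$ and real $\lambda\ge1/n$, we have
\begin{equation}\label{lower}
\dim\{\xi\in\Q_p:\lambda_n(\xi)\ge\lambda\}\ge
\frac{(k+1)(1-(k-1)\lambda)}{(n-k+1)(1+\lambda)}.
\end{equation}
If moreover $\lambda>1/\lfloor(n+1)/2\rfloor$ and
$m=1+\lfloor1/\lambda\rfloor$, then
\begin{equation}\label{upper}
\dim\{\xi\in\Q_p:\lambda_n(\xi)\ge\lambda\}\le
\max_{1\le h\le m}\frac{(h+1)(1-(h-1)\lambda)}{(n-2h+2)(1+\lambda)}.
\end{equation}
\end{theorem}

The choice $k=2$, $\lambda=1/3$ in \eqref{lower} gives the lower bound
$3/(2n-2)$ of \cite[Theorem 2.3]{BBS}. That statement must be read with
$n\ge3$, since the bound exceeds $1$ for $n=2$.

As in \cite{BaBu20,BBS}, we compare $\lambda_n$ with Mahler's exponents.

\begin{definition}
For $n\ge1$ and $\xi$ in $\Q_p$, the exponent $w_n(\xi)$ is the least upper
bound of those $w$ for which infinitely many integer polynomials $P$ of degree
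at most $n$ satisfy $0<|P(\xi)|_p\le H(P)^{-w-1}$.
\end{definition}

There is one transference inequality for each direction. The first is
equivalent to \cite[Theorem 2.6]{BBS}, and the second is implicit in
\cite[Section 5]{BBS}. We put $1/\infty=0$.

\begin{theorem}\label{Th:up}
For $1\le k\le n$ and every transcendental $\xi$ in $\Q_p$, we have
$$
\frac{k}{1+\lambda_n(\xi)}\le k-1+\frac{n-k+1}{1+w_k(\xi)}.
$$
\end{theorem}

\begin{theorem}\label{Th:down}
Let $m,n$ be positive integers with $2m\le n+1$, and suppose that
$(m-1)\lambda<1<m\lambda$. If $\xi$ in $\Q_p$ is transcendental and
$\lambda_n(\xi)>\lambda$, then some $h$ in $\{1,\ldots,m\}$ satisfies
$$
1+w_h(\xi)\ge W_h(\lambda):=\frac{(n-2h+2)(1+\lambda)}{1-(h-1)\lambda}.
$$
\end{theorem}

The metric input is the theorem of Bernik and Morotskaya (see \cite{BeMo86}
and \cite[Section 6.3]{BeDo}). It is the $p$-adic version of Bernik's theorem
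\cite{Ber83}, and it contains Sprind\v zuk's solution \cite{Spr69} of the
$p$-adic Mahler problem. It is quoted in \cite{BBS}; here we prove it.

\begin{theorem}\label{Th:BM}
For $n\ge1$ and real $w\ge n$, we have
$$
\dim\{\xi\in\Q_p:w_n(\xi)\ge w\}=\frac{n+1}{w+1}.
$$
\end{theorem}

None of these statements is new, so we explain what changes in the proofs.
In \cite{BBS}, Theorem \ref{Th:up} is first proved for polynomials whose
leading coefficient is both the largest coefficient and a $p$-adic unit. An
auxiliary exponent and a change of variable, adapted from Champagne and Roy
\cite{ChRoy}, then remove this restriction. We apply Minkowski's theorem
directly in the lattice of sequences satisfying the recurrence given by the
polynomial, and no restriction arises. The proof of Theorem \ref{Th:down} in
\cite{BBS} uses three propositions on Hankel minors and Teuli\'e's $p$-adic
form \cite{Teu02} of a theorem of Davenport and Schmidt \cite{DaSc69}. We keep
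from \cite{DaSc69,BaBu20} the idea of taking the shortest recurrence, and
replace those tools by two estimates for the determinant of one lattice.
Determinants of such lattices also appear, in the real case, in \cite{Bad25}.

The main simplification is in the upper bound of Theorem \ref{Th:BM}. The
method of Sprind\v zuk and Bernik sorts polynomials by the distances between
their roots and treats the resulting cases separately. We use a single
counting estimate, Lemma \ref{Lem:count}, proved by induction on the degree.
This lemma is modelled on the bound of Yuan and Zhang \cite[Theorem B]{YZ} for
the number of small sections of a nef line bundle on an arithmetic surface.
Dividing by a greatest common divisor imitates their removal of the fixed
part. Subtracting polynomials with equal leading coefficients goes back to
Sprind\v zuk, and Lemma \ref{Lem:res} is a variant of the resultant estimates
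of Gelfond and Bernik. We know of no earlier use of a bound of Yuan--Zhang type
in this problem. For the lower bound we follow the strategy of Baker and
Schmidt \cite{BaSc70}, combined with the mass transference principle of
Beresnevich and Velani \cite{BeVe06}, of which we prove the case we need.

\section{Proofs of the transference inequalities}\label{Sec:transfer}

Multiplying $\xi$ by $p$ does not change its exponents, and the algebraic
numbers are countable. So in all proofs we may take $\xi$ to be a
transcendental element of $\Z_p$. The letter $q$ always denotes a power of
$p$, and we put
$$
\Lambda_q=\{\vx\in\Z^{n+1}:x_j\equiv x_0\xi^j \pmod q
\text{ for } 1\le j\le n\}.
$$
We begin with two usual normalizations.

\smallskip
(a) \emph{If $1\le\tau<1+w_n(\xi)$, then infinitely many irreducible $P$ of
degree at most $n$ satisfy $|P(\xi)|_p<H(P)^{-\tau}$.}
Otherwise there is $c$ in $(0,1)$ with $|P(\xi)|_p\ge cM(P)^{-\tau}$ for all
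irreducible $P$ of degree at most $n$. Nonzero integers $b$ satisfy
$|b|_p\ge|b|^{-\tau}$. Factorization then gives
$|P(\xi)|_p\ge c^nM(P)^{-\tau}$ for all nonzero $P$ of degree at most $n$,
which contradicts $\tau<1+w_n(\xi)$.

\smallskip
(b) \emph{If $0<\lambda<\lambda_n(\xi)$, then for arbitrarily large $q$ there
is $\vx$ in $\Lambda_q$ with $\|\vx\|^{1+\lambda}\le q$ and $p\nmid x_0$.}
Take a solution $\vx$ in Definition \ref{Def:lambda} and the least
$q\ge Q^{1+\lambda}$. Divide both by the largest power of $p$ dividing $\vx$.
The inequality persists, and the new $q$ is at least $Q^\lambda$. Now
$p\nmid x_0$, since otherwise $p$ would divide every $x_j$.

\smallskip
A sublattice $V$ of $\Z^N$ is primitive if $\Z^N/V$ is torsion-free. Let
$V^\perp$ be the lattice of integer vectors orthogonal to $V$, and let $\det V$
be the covolume of $V$ in its real span. Recall that $\det V\ge1$ and that
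$\det V^\perp=\det V$ for primitive $V$ (see \cite[Chapter I]{Sch91}). Hence
$\det V^\perp\le\det V$ for every $V$.

\begin{lemma}\label{Lem:det}
Let $P$ be a primitive integer polynomial and let $l\ge1$. The lattice
$V_l(P)$ generated by $P,XP,\ldots,X^{l-1}P$ is primitive, and
$\det V_l(P)\asymp H(P)^l$.
\end{lemma}

\begin{proof}
The first claim is Gauss's lemma. The second is in substance due to Davenport
and Schmidt \cite{DaSc69}; we argue as in the easy half of Szeg\H o's theorem on
Toeplitz determinants. The determinant is the product of the distances from
each $X^iP$ to the real span of the preceding generators. Each distance is at
most $\|P\|_2$. It equals $\|PR\|_2$ for some monic real polynomial $R$, so it
is at least $M(PR)\ge M(P)$. We conclude by \eqref{Mahler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:up}]
Let $1\le\tau<1+w_k(\xi)$. By (a), for arbitrarily large $q$ there is a
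primitive $P$ of degree at most $k$ with $P(\xi)\equiv0\pmod q$ and
$H(P)\le q^{1/\tau}$. Put $V=V_{n-k+1}(P)\subset\Z^{n+1}$. Evaluation at $\xi$
modulo $q$ is a homomorphism from the free group $\Z^{n+1}/V$ to $\Z/q\Z$, so
it lifts to a homomorphism to $\Z$. In other words, there is $\vy$ in
$V^\perp$ with $y_j\equiv\xi^j\pmod q$ for $0\le j\le n$.

The lattice $\Z\vy+qV^\perp$ has rank $k$ and lies in $\Lambda_q$. Since
$y_0\equiv1\pmod q$, its index in $V^\perp$ is $q^{k-1}$. By Minkowski's
theorem and Lemma \ref{Lem:det}, it contains a nonzero $\vx$ with
$$
\|\vx\|^k\ll q^{k-1}H(P)^{n-k+1}\le q^{k-1+(n-k+1)/\tau}.
$$
Thus $k/(1+\lambda_n(\xi))\le k-1+(n-k+1)/\tau$. Let $\tau$ tend to
$1+w_k(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:down}]
Take $q$ and $\vx$ as in (b), write $q=Q^{1+\lambda}$, and choose an integer
$a\equiv\xi\pmod q$. For $1\le j\le m+1$, let $A_j$ be the matrix with rows
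$$
\vr_i=(x_i,x_{i+1},\ldots,x_{i+n+1-j}),\qquad 0\le i<j.
$$
The vectors $\vr_0$ and $(\vr_i-a^i\vr_0)/q$, $1\le i<j$, are integral. If
$A_j$ has rank $j$, then the lattice $L_j$ they generate satisfies
\begin{equation}\label{Hankel}
1\le\det L_j=q^{1-j}\|\vr_0\wedge\cdots\wedge\vr_{j-1}\|_2
\ll Q^{1-(j-1)\lambda}.
\end{equation}
For $j=m+1$ and large $q$ this is impossible. As $A_1$ has rank $1$, there is
$h\le m$ such that the rows of $A_h$ are independent and those of $A_{h+1}$ are
not. So there is a primitive polynomial $P=c_0+\cdots+c_hX^h$ with
\begin{equation}\label{rec}
c_0x_i+c_1x_{i+1}+\cdots+c_hx_{i+h}=0,\qquad 0\le i\le n-h.
\end{equation}
These relations say that $V_{n-2h+2}(P)\subset L_h^\perp$. Both lattices are
primitive of rank $n-2h+2\ge1$, so they are equal. Lemma \ref{Lem:det} and
\eqref{Hankel} give
$$
H(P)^{n-2h+2}\ll Q^{1-(h-1)\lambda}.
$$
The case $i=0$ of \eqref{rec} gives $x_0P(\xi)\equiv0\pmod q$. Hence
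$$
0<|P(\xi)|_p\le q^{-1}\ll_\lambda H(P)^{-W_h(\lambda)}.
$$
As $q$ tends to infinity we obtain infinitely many distinct $P$, and infinitely
many of them share the same $h$.
\end{proof}

\section{Proof of Theorem \ref{Th:BM}}

Let $v$ be the valuation of $\overline{\Q}_p$ with $v(p)=1$. For a nonzero
integer polynomial $P$, a point $a$ of $\Z_p$ and an integer $u\ge0$, let
$\nu_{a,u}(P)$ be the least valuation of a coefficient of $P(a+p^uX)$. By
Gauss's lemma $\nu_{a,u}$ is a valuation, and it depends on $a$ only modulo
$p^u$. A primitive $P$ factors over $\overline{\Q}_p$ as
\begin{equation}\label{factor}
P=c\prod_{v(\alpha)\ge0}(X-\alpha)\prod_{v(\alpha)<0}(1-X/\alpha),
\qquad v(c)=0.
\end{equation}
Therefore, with sums over roots always restricted to those with
$v(\alpha)\ge0$,
\begin{equation}\label{roots}
\nu_{a,u}(P)=\sum_\alpha\min\{u,v(a-\alpha)\},\qquad
v(P(a))=\sum_\alpha v(a-\alpha).
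\end{equation}
We also put $\ell(P)=\deg P+\log_pM(P)$, so that $p^{\ell(P)}\asymp H(P)$.
On nonzero integer polynomials, the three functions $\deg$, $\ell$ and
$\nu_{a,u}$ are nonnegative and turn products into sums.

In the next two lemmas $u\ge1$ and $\nu=\nu_{a,u}$. Divisibility is meant in
$\Z[X]$, so constant factors count.

\begin{lemma}\label{Lem:res}
Coprime nonzero polynomials $A,B$ in $\Z[X]$ satisfy
$$
\nu(A)\nu(B)/u\le\ell(B)\deg A+\ell(A)\deg B.
$$
\end{lemma}

\begin{proof}
By additivity we may assume that $A$ and $B$ are prime elements of $\Z[X]$. If
one of them is a constant other than $\pm p$, the left side is zero. If, say,
$A=\pm p$, the claim is $\nu(B)\le u\deg B$, which follows from \eqref{roots}.
There remains the case where both are irreducible. Their resultant is then a
nonzero integer of absolute value at most
$2^{\deg A\deg B}M(B)^{\deg A}M(A)^{\deg B}$, so its valuation is at most the
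right side. On the other hand, \eqref{factor} and \eqref{roots} give
$$
v(\Res(A,B))\ge\sum_{\alpha,\beta}v(\alpha-\beta)
\ge\sum_{\alpha,\beta}\frac{\min\{u,v(a-\alpha)\}\min\{u,v(a-\beta)\}}{u}
=\frac{\nu(A)\nu(B)}{u},
$$
where $\alpha$ and $\beta$ are roots of $A$ and $B$. Here we used the
ultrametric inequality and the bound $\min\{x,y\}\ge xy/u$ for $x,y$ in
$[0,u]$.
\end{proof}

\begin{lemma}\label{Lem:count}
Let $d\ge0$ be an integer and let $t,f\ge0$. Let $S$ be a nonempty set of
nonzero integer polynomials with greatest common divisor $1$, all satisfying
$$
\deg P\le d,\qquad \ell(P)\le t,\qquad \nu(P)\ge f.
$$
Then $\#S\ll p^{(d+1)t-f^2/(2u)}$, with a constant depending only on $d$ and
$p$.
\end{lemma}

\begin{proof}
We first note that every nonzero $G$ in $\Z[X]$ satisfies
\begin{equation}\label{nef}
f\nu(G)/u\le t\deg G+d\,\ell(G).
\end{equation}
Indeed, by additivity we may take $G$ prime. It is then coprime to some member
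of $S$, and Lemma \ref{Lem:res} applies.

We argue by induction on $d$. After increasing $t$ by a constant, we may assume
that $\ell(P-R)\le t$ for all distinct $P,R$ in $S$. Sort $S$ into $O(p^t)$
classes according to the coefficient of $X^d$.

Suppose that each class has only one member, as is the case when $d=0$. Then
$\#S\ll p^t$. This suffices, because \eqref{nef} with $G$ in $S$ gives
$f^2/u\le2dt$.

Otherwise, choose $R$ in a largest class, and form the differences $P-R$, where
$P$ runs over the other members of that class. Divide them by their greatest
common divisor $G$, and call the resulting set $S'$. Then $\#S\ll p^t\#S'$. Put
$$
g=\deg G,\qquad \gamma=\ell(G),\qquad f'=\max\{f-\nu(G),0\}.
$$
The set $S'$ satisfies the hypotheses with $(d-g-1,\,t-\gamma,\,f')$ in place
of $(d,t,f)$. Adding the inequalities \eqref{nef} for $S$ and for $S'$, we get
\begin{align*}
\frac{f^2-f'^2}{2u}\le\frac{(f+f')\nu(G)}{2u}
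&\le\frac{gt+d\gamma}{2}+\frac{g(t-\gamma)+(d-g)\gamma}{2}\\
&=dt-(d-g)(t-\gamma).
\end{align*}
The induction hypothesis now yields
$$
\#S'\ll p^{(d-g)(t-\gamma)-f'^2/(2u)}\le p^{dt-f^2/(2u)},
$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{Th:BM}]
For positive integers $h$ and $r$, put $T=(n+1)h$. Let $\mathcal P(h,r)$ be the
set of irreducible $P$ of degree at most $n$ and height at most $p^h$ such that
$\nu_{a,r}(P)\ge T$ for some $a$ in $\Z_p$. We claim that
\begin{equation}\label{count}
\#\mathcal P(h,r)\ll p^r.
\end{equation}
This is trivial if $r\ge T$. If $r<T$, put
$$
u=\min\{r,T-r\},\qquad f=T-r+u\ge2u.
$$
Then $\nu_{a,r}(P)\ge T$ implies $\nu_{a,u}(P)\ge f$. There is nothing to prove
when $u=r$. When $u<r$, we have $f=2u\le T$, and the expansion
$P=\sum c_j(X-a)^j$ has $v(c_0)\ge T$ and $v(c_1)\ge T-r=u$. So
$v(c_j)+ju\ge f$ for all $j$.

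Fix one of the $p^u$ classes of $a$ modulo $p^u$. The members of
$\mathcal P(h,r)$ with $\nu_{a,u}(P)\ge f$ are irreducible, so either they are
equal up to sign or their greatest common divisor is $1$. By Lemma
\ref{Lem:count} with $t=h+O(1)$, their number is
$$
\ll 1+p^{T-f^2/(2u)}\le1+p^{T-f}\le2p^{r-u}.
$$
This proves \eqref{count}.

Now let $\sigma>1$, and suppose that $1+w_n(\xi)>\sigma(n+1)$. By (a), for
arbitrarily large $h$ there is an irreducible $P$ of degree at most $n$ with
$H(P)\le p^h$ and $v(P(\xi))>\sigma T$. By \eqref{roots}, there is a least $r$
with $\nu_{\xi,r}(P)\ge T$, and it satisfies $nr\ge T$. Thus $r>h$ and $P$ lies
in $\mathcal P(h,r)$. Some root $\alpha$ of $P$ has
$v(\xi-\alpha)>\sigma(r-1)$, for otherwise \eqref{roots} would give
$$
v(P(\xi))\le\sigma\,\nu_{\xi,r-1}(P)<\sigma T.
$$
Let $E_r$ be the set of points of $\Z_p$ within $p^{-\sigma(r-1)}$ of a root of
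a polynomial in $\bigcup_{h<r}\mathcal P(h,r)$. We have shown that $\xi$ lies
in infinitely many $E_r$. By \eqref{count}, $E_r$ is a union of $O(rp^r)$ sets
of diameter at most $p^{-\sigma(r-1)}$. Since
$\sum_r rp^rp^{-s\sigma(r-1)}$ converges for $s>1/\sigma$, these $\xi$ form a
set of dimension at most $1/\sigma$. If $w>n$, let $\sigma$ increase to
$(w+1)/(n+1)$. The case $w=n$ is trivial.
\end{proof}

The next lemma is a special case of the mass transference principle
\cite{BeVe06}. In $\Z_p$ it has a brief proof, because two balls that meet are
nested. For a general treatment that also avoids Cantor sets, see \cite{He}.

\begin{lemma}\label{Lem:MTP}
Let $0<s<1$. For $i\ge1$, let $B_i\subset B_i'$ be balls in $\Z_p$ with
$\mu(B_i')\ll\mu(B_i)^s$ and $\mu(B_i')\to0$. If $\mu(\limsup B_i')=1$, then
$\mathcal H^s(\limsup B_i)=\infty$.
\end{lemma}

\begin{proof}
Suppose not. As $s<1$, we can cover $\limsup B_i$ by balls $U_j$ with
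$\sum\mu(U_j)^s<\infty$ and $\sum\mu(U_j)<1$. The set
$K=\Z_p\setminus\bigcup U_j$ is compact and has positive measure. Call a ball
$D$ \emph{good} if $\mu(K\cap D)>0$. It is enough to show that every good ball
contains good balls $B_i$ with arbitrarily large $i$. A nested sequence of
these then gives a point of $K\cap\limsup B_i$, which is absurd.

Let $D$ be good and let $N$ be large. The balls $B_i'$ with $i\ge N$ that meet
$K\cap D$ lie in $D$ and cover almost all of $K\cap D$. The maximal ones form a
disjoint family $(B_i')_{i\in I}$ with the same union. Each of them meets $K$,
so it contains every $U_j$ that it meets. If $i$ is in $I$ and $B_i$ is not
good, then the $U_j$ cover almost all of $B_i$, whence
$\mu(B_i)^s\le\sum_{U_j\subset B_i'}\mu(U_j)^s$. If this held for all $i$ in
$I$, we would have
$$
\mu(K\cap D)\le\sum_{i\in I}\mu(B_i')\ll\sum_{i\in I}\mu(B_i)^s
\le\sum_{\mu(U_j)\le\delta_N}\mu(U_j)^s,\qquad
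\delta_N=\max_{i\ge N}\mu(B_i').
$$
The last sum tends to $0$ as $N$ grows. So for large $N$ some $B_i$ with $i$ in
$I$ is good.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{Th:BM}]
Let $0<s<(n+1)/(w+1)$. Enumerate the pairs $(P_i,\alpha_i)$ formed by a nonzero
integer polynomial of degree at most $n$ and one of its roots in $\Z_p$. Let
$B_i$ and $B_i'$ be the closed balls with centre $\alpha_i$ and radii
$H(P_i)^{-w-1}$ and $H(P_i)^{-s(w+1)}$. Since
$|P_i(\xi)|_p\le|\xi-\alpha_i|_p$, every transcendental $\xi$ in $\limsup B_i$
has $w_n(\xi)\ge w$. By Lemma \ref{Lem:MTP}, it remains to show that almost
every $\xi$ lies in infinitely many $B_i'$.

By the upper bound, almost every $\xi$ is transcendental with $w_n(\xi)\le n$.
Fix such a $\xi$ and let $q$ tend to infinity. The lattice
$$
\Gamma_q=\{P\in\Z[X]:\deg P\le n,\ P(\xi)\equiv0\pmod q\}
$$
has determinant $q$, and its nonzero members have height at least
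$q^{1/(n+1)-o(1)}$. By Hermite's reduction theorem, it has a basis for which
the product of the heights is $\ll q$. All these heights are therefore at most
$q^{1/(n+1)+o(1)}$. Since $\Gamma_q$ contains $X-a$ for any integer
$a\equiv\xi\pmod q$, some member $P$ of the basis has $|P'(\xi)|_p=1$. By
Hensel's lemma, $P$ has a root $\alpha$ in $\Z_p$ with
$$
0<|\xi-\alpha|_p\le q^{-1}\le H(P)^{-s(w+1)}
$$
once $q$ is large. This gives infinitely many distinct pairs $(P,\alpha)$.
\end{proof}

For $n=1<w$, the endpoint $s=2/(w+1)$ is also allowed. Indeed, for irrational
$\xi$ in $\Z_p$ and $q>1$, Minkowski's theorem gives a member $c\,(bX-a)$ of
$\Gamma_q$ of height at most $\sqrt q$, with $c\ge1$ and $\gcd(a,b)=1$. Put
$H=\max\{|a|,|b|\}$. Then $|b\xi-a|_p\le c/q\le\min\{H^{-2},q^{-1/2}\}$. This
forces $p\nmid b$, so the same bound holds for $|\xi-a/b|_p$, and $\xi$ lies in
infinitely many $B_i'$. We recover the classical fact that
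\begin{equation}\label{Jarnik}
\mathcal H^{2/(w+1)}\{\xi\in\Z_p:w_1(\xi)\ge w\}=\infty\qquad(w>1).
\end{equation}

\section{Proofs of Theorems \ref{Th:main} and \ref{Th:exact}}

Write $E(\lambda)$ for the set of transcendental $\xi$ in $\Q_p$ with
$\lambda_n(\xi)\ge\lambda$.

\begin{proof}[Proof of the first assertion of Theorem \ref{Th:main}]
We may assume that $(k-1)\lambda<1$, since otherwise \eqref{lower} is trivial.
Put
$$
W=\frac{(n-k+1)(1+\lambda)}{1-(k-1)\lambda},\qquad\text{so that}\qquad
k-1+\frac{n-k+1}{W}=\frac{k}{1+\lambda}.
$$
By Theorem \ref{Th:up}, $E(\lambda)$ contains every transcendental $\xi$ with
$1+w_k(\xi)\ge W$. As $\lambda\ge1/n$, we have $W\ge n+1\ge k+1$. Theorem
\ref{Th:BM} gives $\dim E(\lambda)\ge(k+1)/W$, which is \eqref{lower}.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{Th:main}]
The hypotheses give $2m\le n+1$ and $(m-1)\lambda\le1<m\lambda$. Take
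$\lambda'$ in $(1/m,\lambda)$. By Theorem \ref{Th:down}, $E(\lambda)$ is
covered by the sets $\{\xi:1+w_h(\xi)\ge W_h(\lambda')\}$ with $1\le h\le m$.
Such a set has dimension at most $(h+1)/W_h(\lambda')$. This follows from
Theorem \ref{Th:BM} if the quotient is at most $1$, and is trivial otherwise.
Letting $\lambda'$ tend to $\lambda$, we obtain \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:exact}]
Put $s=2/(n(1+\lambda))$. The hypotheses give
$\lambda>1/\lfloor(n+1)/2\rfloor$ and $\lambda>1/3$, so \eqref{upper} applies
with $m\le3$. The term $h=1$ equals $s$. The term $h=2$ occurs only if $n\ge3$.
The term $h=3$ occurs only if $\lambda\le1/2$, which forces $n\ge8$. Neither
exceeds $s$, because $\lambda\ge(n+4)/(3n)$ gives, in these respective cases,
$$
\frac{3(1-\lambda)}{n-2}\le\frac2n,\qquad
\frac{4(1-2\lambda)}{n-4}\le\frac{4(n-8)}{3n(n-4)}<\frac2n .
$$
Thus $\dim E(\lambda)\le s$. The same bound applied to $\lambda+1/j$ shows that
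$\mathcal H^s(E(\lambda+1/j))=0$ for every $j\ge1$.

On the other hand, Theorem \ref{Th:up} with $k=1$ reads
$1+\lambda_n(\xi)\ge(1+w_1(\xi))/n$. Together with \eqref{Jarnik} for
$w=n(1+\lambda)-1$, it gives $\mathcal H^s(E(\lambda))=\infty$. Hence the
transcendental $\xi$ with $\lambda_n(\xi)=\lambda$ form a set of infinite
$\mathcal H^s$-measure. So both dimensions equal $s$, and $\lambda$ is in the
spectrum. Finally, the Liouville number $\sum_jp^{j!}$ has $w_1=\infty$, and
therefore $\lambda_n=\infty$.
\end{proof}

\end{document}
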